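\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\A{\mathbb A}
\newcommand\NN{\mathbb N}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\bd{\mathbf d}
\newcommand\Mbar{\overline M}
\newcommand\ev{\operatorname{ev}}
\newcommand\virt{\mathrm{virt}}
\newcommand\pt{\mathrm{pt}}

\title[A short proof of the quiver DT/relative GW correspondence]{A short proof of Bousseau's quiver Donaldson-Thomas/relative Gromov-Witten correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau identified higher genus relative Gromov-Witten invariants of certain rational surfaces with refined Donaldson-Thomas invariants of acyclic quivers. His proof is a reduction to the Gromov-Witten/Kronecker correspondence through two logarithmic degenerations. We give a reduction that needs no logarithmic degeneration and no tropical curves. The point is that acyclicity makes one boundary component nef, and the other component can then be removed from the log structure.
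\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}
Let $Y$ be a smooth projective complex surface with an anticanonical divisor $D=D_1+D_2$, where $D_1$ and $D_2$ are smooth rational curves meeting transversally at two points $p_1,p_2$. Fix $\beta\in H_2(Y,\Z)$ with
\[ \ell:=\beta\cdot D_1>0,\qquad r:=\beta\cdot D_2>0 . \]
The invariant $N_{g,\beta}^{Y/D_1}$ counts, with an insertion of $(-1)^g\lambda_g$, the genus $g$ curves of class $\beta$ that pass through $r$ points and are maximally tangent to $D_1$. Bousseau \cite{B21} attaches to the same data a quiver $Q_\beta^{Y/D_1}$ and a dimension vector, and hence a refined Donaldson-Thomas invariant $\Omega_\beta^{Y/D_1}(q^{1/2})$. We give a new proof of his main theorem, in the corrected form of the arXiv version.

\begin{thm}[{\cite[Theorems 1.2 and 2.1]{B21}}]\label{thm_main}
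Assume that $Q_\beta^{Y/D_1}$ is acyclic. Then, with $q=e^{i\hbar}$,
\[ \Omega_\beta^{Y/D_1}(q^{1/2})
=(-1)^{\ell+1}\,2\sin(\hbar/2)
\left(\frac{\hbar}{2\sin(\hbar/2)}\right)^{r}
\sum_{g\geqslant0}N_{g,\beta}^{Y/D_1}\hbar^{2g-1}. \]
\end{thm}

The constant term in $\hbar$ is \cite[Theorem 1.1]{B21}.

\subsection{Origin of the result}
The genus zero case for a line and a conic in $\PP^2$ is due to Reineke and Weist \cite{RW}. Bousseau's idea is to pass to the blow-up $Z$ of $Y$ at $r$ points of $D_2$. The log invariants $N^{Z/D}$ of this surface were already known to be quiver invariants, by the Gromov-Witten/Kronecker correspondence of \cite{B20}. We keep this idea and quote that correspondence, as he does.

The work in \cite{B21} is the comparison of $N^{Y/D_1}$ with $N^{Z/D}$. It goes through the pair $(Y,D)$ and uses two degenerations to the normal cone of $D_2$. Because $D_2$ meets $D_1$, each of them requires the logarithmic decomposition formula, a classification of the contributing tropical curves, and a gluing argument.

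\subsection{Technical content}
We go through the pair $(Z,D_1)$ instead:
\[ N^{Y/D_1}\ \longleftrightarrow\ N^{Z/D_1}\ =\ N^{Z/D}. \]
The first step does not see $D_2$. It is the classical exchange of a point condition with a blow-up, away from the relative divisor, and it follows from a dimension count in Li's degeneration formula.

The second step involves no degeneration. A sink of the quiver gives a rational function with poles only along $D_1$, so $D_1$ is nef. The preimage of $D_1$ under a maximally tangent map is then connected. A component covering $D_2$ would meet this preimage twice and close a cycle, which kills $\lambda_g$. So only maps that avoid $D_2$ matter, and for those the two moduli problems are the same.

This also gives an elementary treatment of dimension vectors with a negative entry, for which \cite{B21} refers to an argument from the construction of quantum mirrors. No lemma or proposition proved in \cite{B21} is used.

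\subsection{Relation with other works}
The blow-up formula of Section~\ref{sec_blow} is not new in substance. Its proof adapts the method of Hu \cite{Hu} and of He, Hu, Ke and Qi \cite{HHKQ}, whose Theorem 1.4 is the analogue for threefolds. Blow-ups are studied for absolute invariants of surfaces with a $\lambda_g$ insertion in \cite{AB}.

Excluding boundary components by finding a cycle goes back, in genus zero, at least to \cite[\S4]{GPS}. A tropical form of this idea is combined with the vanishing of $\lambda_g$ in \cite{B19,B20} and \cite[\S3.6]{B21}. Acyclicity is expressed as a half-plane condition in \cite[\S8.5]{B20}, and its geometric meaning is studied in \cite{Man}. The later papers \cite{GNS,Sch} on two-component boundaries also work with logarithmic degenerations, and \cite{BW} applies Theorem~\ref{thm_main}.

Our contribution is the route through $(Z,D_1)$, which rests on Proposition~\ref{prop_forget} and Lemma~\ref{lem_nef}. In general, removing a boundary component of degree zero does change log invariants \cite[Remark 1.4]{GNS}. Section~\ref{sec_counter} shows that this happens even in our setting if acyclicity is dropped. The same example shows that the intermediate result \cite[Theorem 1.3]{B21} needs a hypothesis.

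\subsection{Notations}
A divisor and its strict transforms share a name, and pull-backs of curve classes under blow-ups are left implicit. Chow groups have rational coefficients.

\subsection{Plan of the paper}
Section~\ref{sec_setup} contains the definitions and the Gromov-Witten/Kronecker correspondence. Sections~\ref{sec_blow} and~\ref{sec_forget} carry out the two steps, and Section~\ref{sec_end} concludes. Section~\ref{sec_ex} is not needed for the proof.

\section{The two sides of the correspondence}\label{sec_setup}

\subsection{The Gromov-Witten side}
Let $S$ be a smooth projective surface, $B\subset S$ a smooth connected curve, and $\gamma$ a class with $\gamma\cdot B>0$. We write $\Mbar_{g,k}(S/B,\gamma)$ for the space of relative stable maps \cite{Li} of genus $g$ and class $\gamma$, with $k$ interior markings and one marking of contact order $\gamma\cdot B$. We also allow $B=\emptyset$ and $\gamma\neq0$, in which case there is no contact marking. Put
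\[ G^{S/B}_{\gamma,k}:=\sum_{g\geqslant0}\hbar^{2g}
\int_{[\Mbar_{g,k}(S/B,\gamma)]^\virt}(-1)^g\lambda_g\prod_{j=1}^k\ev_j^*(\pt), \]
where $\lambda_g$ is the top Chern class of the Hodge bundle.

Let $Z$ be the blow-up of $Y$ at distinct points $x_1,\dots,x_r$ of $D_2\setminus D_1$, with exceptional curves $F_1,\dots,F_r$. The class $\beta_Z:=\beta-\sum_jF_j$ satisfies
\[ \beta_Z\cdot D_1=\ell,\qquad \beta_Z\cdot D_2=0,\qquad \beta_Z\cdot F_j=1 . \]
In particular it is primitive. We define relative invariants of $Y$ and $Z$ by
\[ \sum_gN_{g,\beta}^{Y/D_1}\hbar^{2g}:=G^{Y/D_1}_{\beta,r},\qquad
\sum_gN_{g,\beta}^{Z/D_1}\hbar^{2g}:=G^{Z/D_1}_{\beta_Z,0}. \]

For $\Delta=D$ or $\Delta=D_1$, let $M_g(\Delta)$ be the space of basic stable log maps \cite{GS} to $(Z,\Delta)$ of genus $g$ and class $\beta_Z$ with a single marking, of contact order $\ell$ with $D_1$ (and $0$ with $D_2$). It is a proper Deligne-Mumford stack of virtual dimension $g$. We set
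\[ N_{g,\beta}^{Z/D}:=\int_{[M_g(D)]^\virt}(-1)^g\lambda_g . \]

We use three standard properties of $\lambda_g$; see \cite[Lemmas 7 and 8]{B19} and \cite{Mum}.
\begin{itemize}
\item[(L1)] If every curve of a family has a cycle in its dual graph, then $\lambda_g$ acts by zero on the Chow groups of the base.
\item[(L2)] For curves of genera $g_v$ glued along a tree, $\lambda_g=\prod_v\lambda_{g_v}$.
\item[(L3)] For $g>0$ we have $\lambda_g^2=0$.
\end{itemize}

\subsection{Quiver construction}\label{sec_quiver}
We follow \cite[\S2.3]{B21}. Choose a toric model
\[ (Z,D)\longleftarrow(\tilde Z,\tilde D)\longrightarrow(\bar Z,\bar D). \]
The left arrow is a sequence of blow-ups at nodes of the boundary, and $\tilde D$ is the reduced preimage of $D$. The pair $(\bar Z,\bar D)$ is a smooth projective toric surface with its toric boundary. The right arrow blows up smooth points $x_1,\dots,x_n$ of $\bar D$, with exceptional curves $E_1,\dots,E_n$, and $\tilde D$ is the strict transform of $\bar D$. After a deformation, which changes no invariant, these points are distinct.

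As in \cite{B21}, the curves $F_j$ are among the exceptional curves, and we number them so that $E_j=F_j$ for $j\leqslant r$. In other words, the diagram comes from a toric model of $(Y,D)$, which exists by \cite[Proposition 1.3]{GHK}, by blowing up $x_1,\dots,x_r\in D_2$. Section~\ref{sec_other} treats the remaining toric models of $(Z,D)$.

Let $m_j\in\Z^2$ be the primitive generator of the ray of the fan of $\bar Z$ whose divisor contains $x_j$, and write $\langle-,-\rangle$ for the determinant on $\Z^2$. The quiver $Q=Q_\beta^{Y/D_1}$ has vertices $1,\dots,n$, with $\max(\langle m_j,m_k\rangle,0)$ arrows from $j$ to $k$. The dimension vector $\bd\in\Z^n$ has entries $d_j:=\beta_Z\cdot E_j$. Note that $d_1=\dots=d_r=1$.

\subsection{The quiver Donaldson-Thomas side}
Assume that $Q$ is acyclic and that $\bd\in\NN^n$. The anti-attractor stability is the linear form
\[ \theta(\mathbf a)=\sum_{j,k}a_jd_k\langle m_j,m_k\rangle . \]
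A representation of dimension $\bd$ is semistable if $\theta\leqslant0$ on the dimension vectors of its subrepresentations. Let $M_\bd$ be the projective moduli space of semistable representations. If it contains a stable one, put
\[ \Omega_\beta^{Y/D_1}(q^{1/2}):=(-q^{1/2})^{-\dim M_\bd}\sum_j\dim IH^{2j}(M_\bd,\Q)\,q^j . \]
This is the refined Donaldson-Thomas invariant by \cite{MR}. If there is no stable representation, or if $\bd\notin\NN^n$, the invariant is $0$.

\subsection{The Gromov-Witten/Kronecker correspondence}
The following is \cite[Theorem 8.13]{B20} for the primitive class $\beta_Z$.

\begin{thm}[\cite{B20}]\label{thm_kron}
If $Q$ is acyclic and $\bd\in\NN^n$, then, with $q=e^{i\hbar}$,
\[ \Omega_\beta^{Y/D_1}(q^{1/2})=(-1)^{\ell+1}\,2\sin(\hbar/2)\sum_{g\geqslant0}N_{g,\beta}^{Z/D}\hbar^{2g-1}. \]
\end{thm}

It is formulated there on $(\tilde Z,\tilde D)$, which has the same log invariants as $(Z,D)$ by \cite{AW}. We use it in exactly the form quoted in \cite[\S5]{B21}; see \cite[\S3.2]{BW} about the choice of stability.

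\section{Exchange of point conditions with blow-ups}\label{sec_blow}

\subsection{Statement}
\begin{prop}\label{prop_blow}
Let $S'$ be the blow-up of $S$ at any point $x\notin B$, with exceptional curve $F$. Then
\[ G^{S'/B}_{\gamma-F,k}=\frac{\hbar}{2\sin(\hbar/2)}\,G^{S/B}_{\gamma,k+1}. \]
\end{prop}

Applying this at $x_1,\dots,x_r$ with $B=D_1$ gives
\begin{equation}\label{eq_blow}
\sum_gN_{g,\beta}^{Z/D_1}\hbar^{2g}
=\left(\frac{\hbar}{2\sin(\hbar/2)}\right)^r\sum_gN_{g,\beta}^{Y/D_1}\hbar^{2g}.
\end{equation}

\subsection{Degeneration}
Let $\cS$ be the blow-up of $S\times\A^1$ at $(x,0)$. Its special fiber is $S'\cup\PP^2$, with $F$ glued to a line $L$. The strict transform $\sigma$ of $\{x\}\times\A^1$ is a section meeting $\PP^2\setminus L$. Let $\cS'$ be the blow-up of $\cS$ along $\sigma$. Its general fiber is $S'$, and its special fiber is $S'\cup\mathrm{Bl}_{\sigma(0)}\PP^2$. Write $F'$ for the exceptional curve over $\sigma(0)$. In either family, we call the second component of the special fiber the \emph{bubble}.

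We compute $G^{S/B}_{\gamma,k+1}$ in $\cS$, with one point condition along $\sigma$, and we compute $G^{S'/B}_{\gamma-F,k}$ in $\cS'$. In both families, $B$ and the other $k$ points stay away from the bubble.

Li's degeneration formula \cite{Li} writes the virtual class as a sum over connected bipartite graphs. A vertex stands for a space of relative stable maps to $S'$ or to the bubble. An edge stands for a contact point with $L$, at which the class of the diagonal of $L\times L$ is inserted. The weight of a graph is the product of its contact orders divided by its number of automorphisms. By (L1) and (L2), only trees contribute, and each vertex $v$ receives the insertion $(-1)^{g_v}\lambda_{g_v}$.

Let $v$ be a vertex on the bubble, with class $\gamma_v$ of degree $e_v=\gamma_v\cdot L$ and with $k_v$ edges. In $\cS$, let $a_v$ be the number of point conditions at $v$. In $\cS'$, let $a_v=\gamma_v\cdot F'$. In both cases
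\[ \sum_va_v=1, \]
in the second because $(\gamma-F)\cdot F=1$. Since $\gamma\neq0$, some vertex lies on $S'$, so connectedness gives $e_v\geqslant k_v\geqslant1$. After inserting $\lambda_{g_v}$ and the point condition if there is one, the virtual class at $v$ has, in both cases, dimension
\[ (3e_v-a_v-1)-(e_v-k_v)=2e_v-1-a_v+k_v . \]
It is paired with a class from $L^{k_v}$, which has degree at most $k_v$. A non-zero term therefore has $a_v\geqslant2e_v-1\geqslant1$ for every $v$.

So there is exactly one vertex on the bubble. It has $a_v=e_v=k_v=1$ and receives the point class of $L$. The graph is a single edge, whose other vertex has class $\gamma-F$ on $S'$ and receives the class $1$ of $F$. We obtain
\begin{equation}\label{eq_factor}
G^{S/B}_{\gamma,k+1}=R\,A,\qquad G^{S'/B}_{\gamma-F,k}=R\,A'.
\end{equation}
Here $R$ is a series of invariants of $S'$ relative to $B\sqcup F$, the same in both equations. The bubble series $A,A'\in\Q[[\hbar]]$ do not depend on $(S,B,\gamma,k)$.

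\subsection{End of the proof of Proposition~\ref{prop_blow}}
It remains to find $A'/A$ from one example. Take $S=\PP^1\times\PP^1$, $B=\emptyset$, $k=0$, and let $\gamma$ be a fiber class. The fiber through $x$ has trivial normal bundle, which contributes the obstruction class $(-1)^g\lambda_g$. Hence $RA=1$ by (L3). The class $\gamma-F$ is that of a $(-1)$-curve, so
\[ RA'=\sum_g\hbar^{2g}\int_{[\Mbar_g(\PP^1,1)]^\virt}
e\bigl(R^1\nu_*f^*(\cO\oplus\cO(-1))\bigr)=\frac{\hbar}{2\sin(\hbar/2)}, \]
where $\nu$ is the universal curve and $f$ the universal map. The last equality is \cite[Theorem 3]{Pan} for a rational curve of anticanonical degree one. Thus $A$ is invertible and $A'/A=\hbar/(2\sin(\hbar/2))$. The proposition follows from \eqref{eq_factor}. \qed

\section{Removal of the divisor $D_2$}\label{sec_forget}

\subsection{Statement}
\begin{prop}\label{prop_forget}
If $D_1^2\geqslant0$, then $N_{g,\beta}^{Z/D_1}=N_{g,\beta}^{Z/D}$. If moreover this number is non-zero, then $\beta_Z$ is the class of an effective divisor that meets $D$ in a single point, which lies on $D_1\setminus D_2$.
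\end{prop}

\subsection{Curves meeting $D_2$}
Let $f\colon C\to Z$ underlie a point of $M_g(D_1)$. We recall the balancing condition \cite[\S1.4 and Proposition 1.15]{GS}. Each special point $z$ of the normalization of $C$ has an integer contact order $u_z$. It is $\ell$ at the marking, and the two branches of a node have opposite orders. On each component, $f^*\cO(D_1)$ has degree $\sum_zu_z$. On a component not mapped into $D_1$, the divisor $f^*D_1$ equals $\sum_zu_z\,z$.

Let $K$ be a connected component of $f^{-1}(D_1)$ that does not contain the marking. Summing these relations over $K$ gives Gathmann's condition \cite{Gat}:
\begin{equation}\label{eq_bal}
\deg\bigl(f^*\cO(D_1)|_K\bigr)+\sum_b\mu_b=0 .
\end{equation}
Here $b$ runs over the branches of $C$ that meet $K$ without lying in it, and $\mu_b>0$ is the intersection multiplicity of $b$ with $D_1$. The degree is read as $0$ when $K$ is a point.

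\begin{lem}\label{lem_cycle}
Assume that $D_1^2\geqslant0$. Then $f^{-1}(D_1)$ is connected. If $f(C)$ meets $D_2$, then the dual graph of $C$ has a cycle.
\end{lem}

\begin{proof}
Suppose that some $K$ as above exists. The degree in \eqref{eq_bal} is non-negative because $D_1^2\geqslant0$. The sum is positive because $C$ is connected and $K\neq C$. This is a contradiction. So every connected component of $f^{-1}(D_1)$ contains the marking, which proves the first claim.

Suppose that $f(C)$ meets $D_2$. Since $\beta_Z\cdot D_2=0$ and $f$ is not constant, some irreducible component $C'$ of $C$ maps onto $D_2$. It has a point over $p_1$ and a point over $p_2$, and both belong to $f^{-1}(D_1)$. Hence $f^{-1}(D_1)$ is a connected subcurve which does not contain $C'$ and meets it in at least two nodes. This gives a cycle.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop_forget}}
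For a smooth divisor, the relative and logarithmic virtual classes are push-forwards of a single virtual class \cite[Theorem 1.1]{AMW}. The comparison maps contract only rational components, so they preserve the Hodge bundle. Therefore
\[ N_{g,\beta}^{Z/D_1}=\int_{[M_g(D_1)]^\virt}(-1)^g\lambda_g . \]

Composing with the log morphism $(Z,D)\to(Z,D_1)$ and passing to the basic log structure defines a proper morphism
\[ \rho\colon M_g(D)\longrightarrow M_g(D_1). \]
It does not change the underlying stable map, so $\rho^*\lambda_g=\lambda_g$. Let $W\subset M_g(D_1)$ be the closed locus of maps whose image meets $D_2$, and let $U$ be its complement.

The two log structures on $Z$ agree away from $D_2$. So $\rho^{-1}(U)$ and $U$ both parametrize stable log maps to $(Z\setminus D_2,D_1\setminus D_2)$, and $\rho$ identifies them together with their obstruction theories. By excision,
\[ \rho_*[M_g(D)]^\virt-[M_g(D_1)]^\virt \]
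is the push-forward of a class on $W$. By Lemma~\ref{lem_cycle} and (L1), $\lambda_g$ kills every class on $W$. This proves the equality.

If the invariant is non-zero, the same vanishing shows that $U$ is non-empty. For $f\in U$, the divisor $f_*[C]$ avoids $D_2$, so it does not contain $D_1$. As $f^{-1}(D_1)$ is connected, this divisor meets $D_1$ in a single point. \qed

\section{End of the proof of Theorem~\ref{thm_main}}\label{sec_end}

\begin{lem}\label{lem_nef}
If $Q$ is acyclic, then $D_1^2\geqslant0$.
\end{lem}

\begin{proof}
Choose a vertex $s$ with no outgoing arrow, so that $\langle m_j,m_s\rangle\geqslant0$ for all $j$. Let $\chi$ be the character of the torus of $\bar Z$ given by the linear form $\langle-,m_s\rangle$. It is a non-constant rational function. Along the component of $\bar D$ through $x_j$, and hence also along $E_j$, it has order $\langle m_j,m_s\rangle\geqslant0$.

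The surface $Z\setminus D=\tilde Z\setminus\tilde D$ is covered by the torus and the curves $E_j$, so $\chi$ has no pole there. It has no pole along $D_2$ either, because $x_1\in D_2$. Its polar divisor on $Z$ is therefore $aD_1$ with $a>0$. This is linearly equivalent to the divisor of zeros, which does not contain $D_1$. Hence $D_1^2\geqslant0$.
\end{proof}

Assume from now on that $Q$ is acyclic. By Lemma~\ref{lem_nef}, Proposition~\ref{prop_forget} and \eqref{eq_blow},
\begin{equation}\label{eq_compare}
\sum_gN_{g,\beta}^{Z/D}\hbar^{2g}
=\left(\frac{\hbar}{2\sin(\hbar/2)}\right)^r\sum_gN_{g,\beta}^{Y/D_1}\hbar^{2g}.
\end{equation}
If $\bd\in\NN^n$, substituting this in Theorem~\ref{thm_kron} gives Theorem~\ref{thm_main}.

If $d_k<0$ for some $k$, we must show that the series \eqref{eq_compare} vanishes. Suppose that it does not. Proposition~\ref{prop_forget} gives an effective divisor $\Gamma$ of class $\beta_Z$ meeting $D$ in a single smooth point, and we may view $\Gamma$ on $\tilde Z$. It contains $E_k$, because $\Gamma\cdot E_k<0$. Under the identification $\tilde D\simeq\bar D$, the single point is therefore $x_k$, and $\Gamma|_{\tilde D}=\ell x_k$. The image $\bar\Gamma$ of $\Gamma$ in $\bar Z$ pulls back to $\Gamma+\sum_jd_jE_j$, so
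\begin{equation}\label{eq_period}
\cO_{\bar Z}(\bar\Gamma)|_{\bar D}\simeq\cO_{\bar D}\Bigl(\ell x_k+\sum_{j=1}^nd_jx_j\Bigr).
\end{equation}

Now move $x_1$ to another general point $x_1'$ of $D_2$, keeping the other $x_j$ fixed. The right side of \eqref{eq_compare} is unchanged, so \eqref{eq_period} holds again. Its left side is also unchanged, since a line bundle on $\bar Z$ is determined by its homology class. As $d_1=1$ and $k\neq1$, we get $\cO_{\bar D}(x_1)\simeq\cO_{\bar D}(x_1')$.

This is impossible on a cycle of rational curves. A function with divisor $x_1-x_1'$ would be injective on $D_2$. It would also be constant on the chain formed by the other components, and so take the same value at the two nodes lying on $D_2$. Theorem~\ref{thm_main} is proved. \qed

\section{Examples and complements}\label{sec_ex}

\subsection{A line and a conic}
Let $D_1$ be a line and $D_2$ a conic in $\PP^2$, and let $\beta$ have degree $d$. The toric model of \cite[\S6.1]{B21} has $m_1=\dots=m_{2d}=(0,-1)$ and $m_{2d+1}=(-1,0)$. The first $2d$ vertices are sinks. The function $\chi$ of Lemma~\ref{lem_nef} is the equation of the tangent line to $D_2$ at $p_1$ divided by the equation of $D_1$.

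\subsection{An example where $D_2$ cannot be removed}\label{sec_counter}
Let $Y$ be the blow-up of the previous pair at two general points of the line, and take $\beta=-K_Y$. Then $\ell=1$ and $r=6$, and on $Z$ we have $D_1^2=-1$ and $D_2^2=-2$. The invariant $N_{0,\beta}^{Y/D_1}=N_{0,\beta}^{Z/D_1}$ counts rational plane cubics through eight general points, so it equals $12$.

For general $x_1,\dots,x_6\in D_2$, the pencil $|\beta_Z|$ is spanned by $D$ and a general cubic. The member $D$ has two nodes, and the other singular members are ten irreducible nodal cubics. Each of these contributes $1$ to $N_{0,\beta}^{Z/D}$.

No map in $M_0(D)$ has image $D$. Such a map would have exactly two non-contracted components $C_1$ and $C_2$, mapping isomorphically to $D_1$ and $D_2$. In genus zero they cannot be joined over both $p_1$ and $p_2$. Over one of these points, $C_1$ would then meet a contracted connected component of $f^{-1}(D_2)$, contrary to the analogue of \eqref{eq_bal} for $D_2$. Hence
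\[ N_{0,\beta}^{Y/D_1}=12,\qquad N_{0,\beta}^{Z/D}=10 . \]
So the equality of these two invariants, stated in \cite[Theorem 1.3]{B21} without acyclicity, does not hold in general. Theorem~\ref{thm_main} is not affected.

\subsection{Other toric models}\label{sec_other}
Consider a toric model of $(Z,D)$ in which the $F_j$ need not be among the $E_k$. If $\beta_Z=[E_k]$ for some $k$, then $d_k=-1$ while $N_{0,\beta}^{Y/D_1}=1$, so the formula cannot hold. The convention of Section~\ref{sec_quiver} excludes this case, and it is the only exception.

\begin{prop}
Theorem~\ref{thm_main} holds for every toric model of $(Z,D)$ such that $\beta_Z$ is not one of the classes $[E_k]$.
\end{prop}

\begin{proof}
We first show that $D_1^2\geqslant0$ or $D_2^2\geqslant0$ on $Z$. The function $\chi$ of Lemma~\ref{lem_nef} now has polar divisor $a_1D_1+a_2D_2\neq0$. It has order zero along the component $H$ of $\tilde D$ that meets $E_s$. If $H$ is $D_1$ or $D_2$, we conclude as before. Otherwise $H$ is the exceptional divisor of a weighted blow-up of $Z$ at $p_1$ or $p_2$, with weights $w_1,w_2$. On that surface the polar divisor of $\chi$ is the strict transform of $a_1D_1+a_2D_2$, and its square is non-negative. Since $D_1\cdot D_2=2$, this gives
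\[ 0\leqslant(a_1D_1+a_2D_2)^2-\frac{(a_1w_1+a_2w_2)^2}{w_1w_2}
\leqslant a_1^2D_1^2+a_2^2D_2^2, \]
which proves the claim.

If $D_2^2\geqslant0$, then $D_2$ is nef, and $\beta_Z\cdot D_2=0$ prevents any component of $C$ from mapping onto $D_1$. The degree in \eqref{eq_bal} is then zero. So Lemma~\ref{lem_cycle}, Proposition~\ref{prop_forget} and \eqref{eq_compare} hold in either case, and Theorem~\ref{thm_kron} concludes when $\bd\in\NN^n$.

Finally, suppose that $d_k<0$ and that the series \eqref{eq_compare} is non-zero. By deformation invariance, \eqref{eq_period} holds for all positions of the centers of $\tilde Z\to\bar Z$. A point moving along one component of $\bar D$ sweeps out a coset of $\operatorname{Pic}^0(\bar D)\simeq\mathbb C^*$. Hence each center has total coefficient zero in \eqref{eq_period}. Then $\bar\Gamma$ has degree zero on every toric divisor, so $\bar\Gamma=0$ and $\Gamma=\ell E_k$. As $\beta_Z$ is primitive, we get $\beta_Z=[E_k]$, which was excluded.
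\end{proof}

\begin{thebibliography}{HHKQ}

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014), 1611--1667.

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov-Witten theory}, Compos. Math. 154 (2018), 595--620.

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau, \emph{BPS polynomials and Welschinger invariants}, arXiv:2506.02770.

\bibitem[Bou19]{B19} P.~Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019), 1--79.

\bibitem[Bou20]{B20} P.~Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. 24 (2020), 1297--1379.

\bibitem[Bou21]{B21} P.~Bousseau, \emph{On an example of quiver Donaldson-Thomas/relative Gromov-Witten correspondence}, Int. Math. Res. Not. (2021); corrected version, arXiv:1811.02448.

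\bibitem[BW]{BW} P.~Bousseau and L.~Wu, \emph{All-genus WDVV recursion, quivers, and BPS invariants}, arXiv:2303.00503.

\bibitem[Gat]{Gat} A.~Gathmann, \emph{Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002), 171--203.

\bibitem[GNS]{GNS} M.~van Garrel, N.~Nabijou and Y.~Schuler, \emph{Gromov-Witten theory of bicyclic pairs}, arXiv:2310.06058.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. IH\'ES 122 (2015), 65--168.

\bibitem[GPS]{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010), 297--362.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov-Witten invariants}, J. Amer. Math. Soc. 26 (2013), 451--510.

\bibitem[HHKQ]{HHKQ} W.~He, J.~Hu, H.-Z.~Ke and X.~Qi, \emph{Blow-up formulae of high genus Gromov-Witten invariants in dimension six}, arXiv:1402.4221.

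\bibitem[Hu]{Hu} J.~Hu, \emph{Gromov-Witten invariants of blow-ups along points and curves}, Math. Z. 233 (2000), 709--739.

\bibitem[Li]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem[Man]{Man} T.~Mandel, \emph{Classification of rank 2 cluster varieties}, SIGMA 15 (2019), 042.

\bibitem[MR]{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson-Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019), 143--178.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem[Pan]{Pan} R.~Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. 208 (1999), 489--506.

\bibitem[RW]{RW} M.~Reineke and T.~Weist, \emph{Moduli spaces of point configurations and plane curve counts}, Int. Math. Res. Not. (2021), 10339--10372.

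\bibitem[Sch]{Sch} Y.~Schuler, \emph{The log-open correspondence for two-component Looijenga pairs}, arXiv:2404.15412.

\end{thebibliography}

\end{document}
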